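# Obstruction to Both Types of D-brane Topology Change

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study topology change for $N$ D-strings in an $SU(3)$-invariant Ramond-Ramond five-form background, with the scalars allowed to be arbitrary Hermitian matrices. The equations of motion do not fix the representation. The conserved fundamental string charge does, because it couples to the anomaly coefficient. We give a single background in which the ground state is unique for every $N$, and is a fuzzy $CP(2)$ when $N=(n+1)(n+2)/2$. At weak flux this holds to all orders in the Myers action. We also diagonalize the fluctuations of fuzzy $CP(2)$ in flat space for every $n$. This gives a sharp stability condition and an energy barrier against both known types of topology change.

## 1. Introduction

The transverse coordinates of coincident D-branes are matrices, and a Ramond-Ramond (RR) flux can polarize them into a larger brane with a fuzzy geometry [1]. The geometry is encoded in a representation of a Lie algebra. Thus $su(2)$ gives spheres, while $su(3)$ gives $CP(2)$ and the flag manifold [2]. All these configurations lie in one linear space of matrices, so only the dynamics can keep one from turning into another.

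Alexanian, Balachandran and Silva [3] distinguished two types of such transitions. The first connects reducible and irreducible representations, as in the merging of fuzzy spheres [4]. The second connects different cosets. For D-strings in a five-form flux they found that the ansatz $\Phi_a=\rho T_a$ solves the equations of motion only for symmetric representations of $su(3)$, and they concluded that the second type is excluded. The first type remained possible, and stability was examined only in the variable $\rho$.

Later work has dealt mostly with the cubic Myers term. There fuzzy $CP(2)$ is locally stable, but a fuzzy sphere has lower energy [5,6]. One can force $CP(2)$ to be the vacuum by adding constraint terms that contain its Casimir values, as Grosse and Steinacker did [7] (see also [8]). Such terms are not derived from the brane action, and they must be readjusted for each $N$. The quintic Myers term has been studied for the fuzzy four-sphere, which it fails to stabilize [9].

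In this work we drop the ansatz. In section 2 we show that the selection rule of [3] then disappears. In section 3 we replace it by a mechanism based on the conserved string charge. In section 4 we return to flat space and determine exactly when fuzzy $CP(2)$ is stable. The action and the longer computations are in two appendices.

The main result is a D-brane model, with couplings independent of $N$, in which fuzzy $CP(2)$ is the unique ground state among all Hermitian matrices. Both types of topology change are therefore excluded. We also prove that the fuzzy $CP(2)$ in the flux of [3] is protected by a barrier, although for $n\ge2$ it is only metastable.

## 2. Equations of motion vs energy

In this section we introduce the energy and explain why a new mechanism is needed.

Let $\Phi_a$, $a=1,\dots,8$, be Hermitian $N\times N$ matrices, with $\langle A,B\rangle={\rm Tr}\,A_a^\dagger B_a$ and $\|A\|^2=\langle A,A\rangle$. We use the Gell-Mann tensors $f_{abc}$ and $d_{abc}$. The invariant five-form $\Omega$ is the multiple of $*f$ with $\Omega_{45678}=2/(3\sqrt3)$. Define

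$$
Y=-\tfrac14{\rm Tr}[\Phi_a,\Phi_b]^2,\qquad M_3=-\tfrac{2i}{3}f_{abc}{\rm Tr}\,\Phi_a\Phi_b\Phi_c,\qquad M_5=\tfrac15\Omega_{abcde}{\rm Tr}\,\Phi_a\Phi_b\Phi_c\Phi_d\Phi_e .
$$

At leading order the static energy density of $N$ D-strings with fundamental string charge $q$ is (see appendix A)

$$
E=Y-\alpha M_3+\mu\|\Phi\|^2+\frac{(q-\varepsilon M_5)^2}{2N}. \tag{2.1}
$$

Here $\alpha$ and $\varepsilon>0$ measure the electric and magnetic parts of the five-form, and $\mu$ comes from a warp factor. The world-volume electric field is $F=(q-\varepsilon M_5)/N$. That the Chern-Simons term carries string charge is familiar from the baryon vertex [10].

Let $T_a$, with $[T_a,T_b]=if_{abc}T_c$, generate a representation $V$. By invariance $\Omega_{abcde}f_{bcr}f_{des}$ is a multiple of $d_{ars}$, and the component $888$ gives the factor $-4$. Hence at $\Phi=T$,

$$
\nabla Y=\nabla M_3=3T,\qquad \nabla M_5=\tilde T,\qquad \tilde T_a\equiv d_{abc}T_bT_c,\qquad M_5(T)=\tfrac23\,\mathcal A(V). \tag{2.2}
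$$

The integer $\mathcal A(V)$ is the anomaly coefficient, normalized to $1$ for the triplet. Fuzzy $CP(2)$ corresponds to $V=(n,0)$, for which

$$
N=N_n\equiv\tfrac12(n+1)(n+2),\qquad T_aT_a=c_2=\tfrac13n(n+3),\qquad \tilde T=wT,\qquad w=\frac\nu6,\qquad \nu\equiv2n+3 .
$$

Consider first the background of [3], which has $\alpha=\mu=0$. The equation of motion is $\nabla Y=\varepsilon F\,\nabla M_5$. For $\Phi=\rho T$ it requires $\tilde T\propto T$, which is the selection rule found there.

Now take any nontrivial irreducible $V=(p,r)$. Let $\mathcal P$ be the space of *equivariant* configurations, those on which an $SU(3)$ rotation of the index $a$ acts as conjugation in $V$. It contains both $T$ and $\tilde T$, and it has three properties.

- $Y>0$ on $\mathcal P\setminus\{0\}$. The joint spectrum of a commuting equivariant configuration is a finite $SU(3)$-invariant subset of $\mathbb R^8$, so it is $\{0\}$.
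- $M_5$ takes positive values on $\mathcal P$. It is odd, and its derivative at $T$ along $\tilde T$ is $\|\tilde T\|^2\neq0$. Indeed $\tilde T_3$ has the value $p(2p+4r+3)/12$ on the highest weight vector, and the case $p=0$ follows by conjugation.
- The gradient of $E$ at a point of $\mathcal P$ lies in $\mathcal P$ [11].

So $E$ attains a minimum on $\mathcal P$, this minimum is nonzero for large $q$, and it solves the full equations of motion. The algebra it generates is invariant, hence a matrix factor of ${\rm End}\,V$. It is all of ${\rm End}\,V$, because a tensor product of two nontrivial representations is reducible.

Therefore every irreducible representation carries a solution, including those of the flag manifold. Higher-order terms do not change this, as long as the energy grows at infinity on $\mathcal P$ and is somewhere lower than at the origin.

Nor does the energy select $CP(2)$ in this background. On $\rho T^{(n,0)}$ the ratio $Y^5/M_5^4$ is proportional to $(\nu^2-1)(\nu^2-9)/\nu^4$, which increases with $n$. For $n\ge2$, a single $3\times3$ block with the same $M_5$ thus has lower energy.

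## 3. Model with a unique ground state

In this section we turn on both parts of the five-form, as its self-duality suggests, and we choose the warp factor so that

$$
\alpha=\tfrac32\rho>0,\qquad \mu=\tfrac13\alpha^2 . \tag{3.1}
$$

The first three terms of (2.1) then form a square, as in [7,12]:

$$
E=W_\rho+\frac{(q-\varepsilon M_5)^2}{2N},\qquad W_\rho=\tfrac14\sum_{a,b}\big\|[\Phi_a,\Phi_b]-i\rho f_{abc}\Phi_c\big\|^2 . \tag{3.2}
$$

The function $W_\rho$ vanishes exactly when $\Phi=\rho T$ for some representation $V$. The last term then vanishes exactly when

$$
q=\tfrac23\,\varepsilon\rho^5\,\mathcal A(V). \tag{3.3}
$$

So the D-string charge fixes the dimension of $V$, and the fundamental string charge fixes its anomaly.

These two numbers can determine $V$. Write $N=N_{n_1}+N_{n_2}+\cdots$, taking at each step the largest $N_n$ that fits, with $N_0=1$. Put

$$
V_N=(n_1,0)\oplus(n_2,0)\oplus\cdots .
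$$

The positive $n_i$ are distinct, and $V_{N_n}=(n,0)$. We show in appendix B that *$V_N$ has strictly larger anomaly than any other representation of dimension $N$.* This gives the following.

**Result 1.** *Assume (3.1). For every $N$ and all $\rho,\varepsilon>0$, the energy at charge $q=\frac23\varepsilon\rho^5\mathcal A(V_N)$ has a unique minimum over all Hermitian matrices, up to $U(N)$. It is $\Phi=\rho T^{V_N}$. For $N=N_n$ it is a single fuzzy $CP(2)$.*

We next show that at weak flux the charge need not be tuned, and that the higher orders of the action do no harm. Write $W=W_1$. Let $\mathcal B$ be a closed ball about the origin that contains all zeros of $W$ in its interior. Consider on $\mathcal B$ a function

$$
U_\delta=W-\delta\,c\,M_5+\delta^2R_\delta,\qquad c>0, \tag{3.4}
$$

where $R_\delta$ is invariant under $U(N)\times SU(3)$ and bounded in $C^2(\mathcal B)$ as $\delta\to0^+$.

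The zeros of $W$ form finitely many gauge orbits, one for each $V$. A null vector $A$ of the Hessian of $W$ at $T$ obeys

$$
[T_a,A_b]-[T_b,A_a]=if_{abc}A_c .
$$

This is the cocycle condition. By Whitehead's lemma, which says that $H^1(su(3),M)=0$ for every finite-dimensional module $M$ [13], $A$ is pure gauge.

Every configuration near the orbit is gauge equivalent to $T+A$, with $A$ in a small ball normal to the orbit. On this ball $U_\delta$ is strictly convex for small $\delta$. It therefore has one minimum there, at $A=O(\delta)$, with value

$$
-\tfrac23\,\delta\,c\,\mathcal A(V)+O(\delta^2).
$$

Away from these neighbourhoods $W$ is bounded below by a positive constant. Hence for small $\delta$ the absolute minimum is the one near $V_N$.

It remains to find its form. A rotation of the index $a$, combined with the compensating conjugation, preserves $T$, the normal ball and $U_\delta$. It must then fix the unique minimum, which is thus equivariant. The product $(n,0)\otimes(0,m)$ contains an octet only if $n=m\ge1$, and then only once. So the minimum is

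$$
\bigoplus_i r_i\,T^{(n_i,0)},\qquad r_i=1+O(\delta). \tag{3.5}
$$

After rescaling $\Phi$, the energy (3.2) has the form (3.4), with $\delta=\varepsilon$. Its minima obey $W_\rho\le E(0)=q^2/2N$, and appendix B shows that this confines them to a ball independent of $\varepsilon$. Appendix A shows that the full Myers action also has the form (3.4). Therefore we have found:

**Result 2.** *Assume (3.1), and fix $N\geq3$ and any positive string charge.*

*(a) For small enough $\varepsilon$, the energy (2.1) has a unique minimum over all Hermitian matrices, up to $U(N)$.*

*(b) Fix a ball $\mathcal B$ and the ratio of the two parts of the five-form. For small enough flux, the static energy of the full Myers action has a unique minimum in $\mathcal B$, up to $U(N)$. This holds for any ordering prescription in the higher-order terms.*

*In both cases the minimum is (3.5), up to an overall scale. Every other representation gives a strict local minimum, modulo $U(N)$, of higher energy.*

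For $N=N_n$ the ground state is the fuzzy D5-brane with topology $\mathbb R^{1,1}\times CP(2)$. It can neither split nor decay to another coset. The cascade of reducible solutions is also stopped, since each of them is separated from the others by a barrier.

## 4. The barrier in flat space

We now set $\mu=0$ and impose no relation between the couplings. This includes the flux of [3]. By (2.2), $\Phi=\rho T^{(n,0)}$ with $\rho>0$ is a solution when

$$
\gamma\equiv1-\frac\alpha\rho=\frac{\varepsilon Fw\rho}{3}. \tag{4.1}
$$

The number $\gamma$ is the share of the quintic term in supporting the brane. The cubic model has $\gamma=0$, and the flux of [3] has $\gamma=1$. We also define

$$
s=\varepsilon^2\rho^6w^2c_2,\qquad \theta_1=\sqrt{1-9/\nu^2}.
$$

Let $\mathcal L^2=[T_a,[T_a,\cdot\,]]$. We call a fluctuation *physical* if it is orthogonal to gauge transformations and translations. On physical fluctuations $\mathcal L^2\ge3$, and the Hessian of $E$ is

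$$
\rho^2\Big(\mathcal L^2+\gamma B+s\,\frac{|T\rangle\langle T|}{\|T\|^2}\Big). \tag{4.2}
$$

The first term is the known Hessian of the cubic model [6]. The operator $B$ is given in appendix B, where we solve $BA=\theta\,\mathcal L^2A$ exactly. The result, sorted by $SU(3)$ representation, is:

| Modes | Range | $\theta$ |
|---|---|---|
| $(0,0)$, the mode $T$ | | $-2$ |
| $(1,1)$ | | $\pm\theta_1$ |
| $(l,l)$ | $2\le l\le n+1$ | $0,\ \ \pm\dfrac{2}{l+1}\sqrt{1-\dfrac{3l(l+2)}{\nu^2}}$ |
| $(j,j+3)$, $(j+3,j)$ | $0\le j\le n-1$ | $\pm\dfrac{\theta_1}{\sqrt{(j+1)(j+4)}}$ |

At the ends of the ranges some values are absent. The negative one is absent for $l=n$, only the positive one occurs for $l=n+1$, and only the negative one occurs for $j=n-1$.

Outside the singlet, the largest $|\theta|$ is that of the octet. Hence (4.2) is at least $\rho^2\kappa\,\mathcal L^2$, where

$$
\kappa=\min\{\,1-|\gamma|\theta_1,\ \ 1-2\gamma+s/3\,\}.
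$$

For $n\ge2$ this bound is attained. In appendix B we estimate the terms beyond second order uniformly in $n$. Let $d(\Phi)$ be the distance from $\Phi$ to the set of gauge transforms and translates of $\rho T$. The outcome is the following.

**Result 3.** *For $n\ge2$, the Hessian at fuzzy $CP(2)$ is positive on all physical fluctuations if and only if*

$$
|\gamma|<\frac{2n+3}{2\sqrt{n(n+3)}}\qquad\text{and}\qquad s>6\gamma-3 . \tag{4.3}
$$

*For $n=1$ these conditions are sufficient. When they hold,*

$$
E(\Phi)-E(\rho T)\ \ge\ \tfrac34\,\kappa\rho^2\,d(\Phi)^2\qquad\text{for}\quad d(\Phi)\le c_0\kappa\rho, \tag{4.4}
$$

*where $c_0>0$ is a constant independent of $n$ and of all couplings.*

Any path from the fuzzy $CP(2)$ to a different configuration of equal or lower energy must therefore climb by at least $\frac34c_0^2\kappa^3\rho^4$. This covers both types of transition. It also holds for real motions that are uniform along the string, because their conserved energy density is at least $E$ (appendix A).

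For the flux of [3], the first condition in (4.3) holds for every $n$. Equation (4.1) becomes

$$
q=\frac{3N}{\varepsilon w\rho}+\frac{\varepsilon wNc_2\rho^5}{5},\qquad \frac{dq}{d\rho}=\frac{N(s-3)}{\varepsilon w\rho^2}.
$$

For each $q$ above the minimum of this function there are two radii. The larger has $s>3$ and is stable.

This stability is close to marginal, since $1-\theta_1\simeq9/(16N)$ at large $N$. The electric part of the five-form removes the problem. If $0\le\gamma\le\gamma_0<1$ and $s\ge3$, then $\kappa\ge1-\gamma_0$, and the barrier in units of $\rho^4$ is bounded below uniformly in $N$.

## 5. Summary

The equations of motion of D-strings in a five-form flux admit every irreducible representation of $su(3)$. The geometry can nevertheless be selected by the conserved string charge, which couples to the anomaly coefficient. In the background (3.1) this makes fuzzy $CP(2)$ the unique ground state and excludes both types of topology change. In flat space the same brane is protected by a barrier in the range (4.3), and for $n\ge2$ it has a negative mode when either inequality is reversed.

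Our results are classical. As in [1,3], the background is prescribed and is not claimed to solve the supergravity equations. Section 3 needs the one relation (3.1), and the weak-flux threshold in Result 2 depends on $N$ and is not computed. Results 1 and 3 refer to the leading-order energy (2.1). Quantum effects of the kind studied in [6,8] are not included.

## Appendix A. The D-string action at fixed charge

We use the action of Myers [1], with $\lambda=2\pi\alpha'$ and $x^a=\lambda\Phi_a$. The dilaton is constant, the $B$-field vanishes, and

$$
ds^2=Z\,(-d\tau^2+d\sigma^2)+dx^adx^a,\qquad Z=1+\mu\,x^ax^a,
$$

$$
F_{\tau\sigma abc}=2\alpha f_{abc},\qquad F_{abcde}=2\beta\,\Omega_{abcde}.
$$

Self-duality at $x=0$ means $|\beta|=\frac{3\sqrt3}{2}|\alpha|$. Our results allow this value but do not need it. Orientations are chosen to give the signs below, with $\beta>0$.

Take static, constant scalars and an electric field $F_{\tau\sigma}=F\,\mathbb 1$, and put $e=\lambda F$. The Chern-Simons action reduces to its cubic term [1] and its quintic term [3], so that

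$$
\frac{L}{T_1}=-{\rm STr}\sqrt{(Z^2-e^2)\det\big(\delta_{ab}+i\lambda[\Phi_a,\Phi_b]\big)}+\lambda^2\alpha M_3+\lambda^3\beta e\,M_5 . \tag{A.1}
$$

**Leading order.** Keep the first nontrivial order of the square root, and set $\varepsilon=\lambda^2\beta$. Up to a constant,

$$
\frac{L}{T_1\lambda^2}=\tfrac12NF^2-Y-\mu\|\Phi\|^2+\alpha M_3+\varepsilon FM_5 .
$$

The charge is $q=NF+\varepsilon M_5$, and the Legendre transform gives (2.1).

For general fields at this order one adds the usual kinetic terms and the derivative terms of the quintic coupling. The $U(1)$ gauge field appears only through $F_{\tau\sigma}$, so $q={\rm Tr}F_{\tau\sigma}+\varepsilon M_5$ is constant. The quintic couplings are linear in time derivatives and drop out of the energy density, which is

$$
\tfrac12{\rm Tr}F_{\tau\sigma}^2+\tfrac12\|D_\tau\Phi\|^2+\tfrac12\|D_\sigma\Phi\|^2+Y-\alpha M_3+\mu\|\Phi\|^2 .
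$$

This is at least $E$, because ${\rm Tr}F_{\tau\sigma}^2\ge({\rm Tr}F_{\tau\sigma})^2/N$.

**All orders.** Assume (3.1), and put $\Phi=\rho\Psi$, $\beta=b\rho$, $\delta=\lambda\rho^2$ and $g=\sqrt{1-e^2}$. For bounded $\Psi$, $|e|<1$ and small $\delta$, the series defining (A.1) converges. The square root is even in $\delta$, so

$$
\frac{L}{T_1}=-gN-\delta^2\Big[gY-\tfrac32M_3+\frac{3}{4g}\|\Psi\|^2\Big]+\delta^3b\,e\,M_5+O(\delta^4),
$$

with all terms evaluated at $\Psi$. The bracket equals $g^{-3}W(g\Psi)$, so it is a square for every value of the electric field.

Fix the charge $\Pi=\partial(L/T_1)/\partial e>0$. The implicit function theorem gives $e=e_0+O(\delta^2)$, where $e_0=\Pi/\sqrt{N^2+\Pi^2}$. Let $g_0=\sqrt{1-e_0^2}$ and $X=g_0\Psi$. Then the static energy is

$$
\Pi e-\frac L{T_1}=\sqrt{N^2+\Pi^2}+\frac{\delta^2}{g_0^3}\Big[W(X)-\delta\,\frac{be_0}{g_0^2}\,M_5(X)+\delta^2R_\delta(X)\Big].
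$$

The remainder is invariant, and it is bounded with its derivatives on bounded sets. This is the form (3.4). Changing the ordering of the higher terms changes only $R_\delta$.

## Appendix B. Fuzzy $CP(2)$ and its fluctuations

In this appendix we derive the four facts used in the text.

**The largest anomaly.** For $(p,r)$ put $m=p+r$ and $h=p-r$. The standard formulas [14] are

$$
\dim=\tfrac12(m+1+pr)(m+2),\qquad \frac{\mathcal A}{\dim}=\frac{h\,[\,9(m+2)^2-h^2\,]}{240}.
$$

The ratio increases with $h$ for $|h|\le m$. It is thus at most $a_m=m(m+3)(2m+3)/60$, which increases with $m$.

Let $N_n\le N<N_{n+1}$ with $n\ge1$, so that $N\le(n+1)(n+4)/2$. Every summand of an $N$-dimensional representation has $m\le n$. If $m=n$ and $pr>0$, its dimension is at least $n(n+2)$. This forces $n=2$ and $(p,r)=(1,1)$, which has no anomaly. The anomaly of $(0,n)$ is negative.

So every summand other than $(n,0)$ has ratio at most $a_{n-1}$. A representation not containing $(n,0)$ therefore has

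$$
\mathcal A\le\frac{(n+1)(n+2)(n^2+3n-4)(2n+1)}{120}<\frac{(n+1)(n+2)(n^2+3n)(2n+3)}{120}=\mathcal A(n,0).
$$

The right side is attained by $(n,0)$ plus singlets, so every maximizer contains $(n,0)$. Removing it and repeating gives $V_N$. For $N\le2$ there are only singlets.

**Sublevel sets of $W$ are bounded.** Fix $N$ and a bound on $W$, and let $\Phi_\pm=\Phi_1\pm i\Phi_2$. Then

$$
[\Phi_3,\Phi_\pm]=\pm\Phi_\pm+O(1),\qquad [\Phi_+,\Phi_-]=2\Phi_3+O(1),
$$

so ${\rm Tr}\,\Phi_3$ is bounded. Suppose the spectrum of $\Phi_3$ has a gap wider than $2$, and let $Q$ project on the eigenvalues above it.

The first relation bounds the blocks of $\Phi_\pm$ across the gap. Only these blocks enter ${\rm Tr}\,Q[\Phi_+,\Phi_-]$, so the second relation bounds ${\rm Tr}\,Q\Phi_3$ and ${\rm Tr}(1-Q)\Phi_3$. The mean eigenvalues on the two sides are then bounded, and so is the gap. Thus $\Phi_3$ is bounded. Since $W$ is $SU(3)$-invariant and the rotations of the third axis span $\mathbb R^8$, all $\Phi_a$ are bounded.

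**The Hessian.** Let $V=(n,0)$ and $\mathcal L_a=[T_a,\cdot\,]$, and define

$$
(\Sigma A)_a=2if_{abc}[T_b,A_c].
$$

Then $\Sigma=J^2-\mathcal L^2-3$, where $J^2$ is the Casimir of the combined action on the matrix and on the index $a$. Varying the gradients at $T$ gives

$$
(Y''A)_a=\mathcal L^2A_a-\mathcal L_a\mathcal L_bA_b-(\Sigma A)_a,\qquad M_3''=-\Sigma,
$$

$$
(M_5''A)_a=\tfrac i2\,m_{abcg}\big(A_bT_cT_g-T_cT_gA_b+T_gA_bT_c-T_cA_bT_g\big),\qquad m_{abcg}=\Omega_{abcde}f_{deg}.
$$

The tensor $m$ is invariant, antisymmetric in $ab$, and odd under charge conjugation. Since $\Lambda^28=8+10+\overline{10}$, there are four invariant tensors antisymmetric in $ab$. Two are built from $\delta\delta$ and $ff$ and are even. The odd ones are $f_{abp}d_{pcg}$ and ${\rm Im\,tr}(t_at_ct_bt_g)$, where $t_a$ are the triplet generators.

The first odd tensor contributes a multiple of $\Sigma$, because $\tilde T=wT$. The second is antisymmetric in $cg$. Its contraction with $f_{cgh}$ vanishes, since the only odd three-index invariant is the symmetric $d$. It therefore contributes a multiple of the operator

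$$
t_b\otimes A_b\ \mapsto\ P\,\big[(t_ct_bt_g-t_gt_bt_c)\otimes T_cA_bT_g\big], \tag{B.1}
$$

where $P$ removes the trace in the first factor.

Represent $t_b\otimes A_b$ by a polynomial in triplets $z,u$ and antitriplets $\bar z,\bar u$. It has degree $n$ in each of $z,\bar z$ and degree one in each of $u,\bar u$. Define

$$
S_1=z_iu_j\,\partial_{z_j}\partial_{u_i},\qquad K_1=(z\cdot\bar u)(\partial_z\cdot\partial_{\bar u}),
$$

and define $S_2,K_2$ by exchanging barred and unbarred variables. By the Fierz identity, the four maps sending $t_b\otimes A_b$ to

$$
t_ct_b\otimes T_cA_b,\qquad t_bt_c\otimes A_bT_c,\qquad t_bt_c\otimes T_cA_b,\qquad t_ct_b\otimes A_bT_c
$$

are $\frac12(O-n/3)$ with $O=S_1,S_2,K_1,K_2$ respectively. Hence $\Sigma=S_1+S_2-K_1-K_2$, and (B.1) equals $\frac14(\Theta-n\Sigma/3)$, where

$$
\Theta=P(S_1S_2-K_1K_2)P .
$$

So $M_5''$ is a linear combination of $\Sigma$ and $\Theta$.

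Two eigenvectors fix the coefficients. On gauge modes $M_5''=w$ by covariance, and (B.3) below gives $\Sigma=-3$, $\Theta=-n$. On $T$ we have $M_5''=4w$ by homogeneity, and (B.3) gives $\Sigma=-6$, $\Theta=-4n-3$. Thus

$$
\frac3wM_5''=-\Sigma-B,\qquad B=\frac2\nu\,\mathcal M,\qquad \mathcal M=3\Theta-n\Sigma . \tag{B.2}
$$

In the combination $Y''-(1-\gamma)M_3''-(3\gamma/w)M_5''$ the operator $\Sigma$ cancels. Adding the rank-one term from the square in (2.1) gives (4.2).

To diagonalize it, use ${\rm End}\,V=\bigoplus_{l=0}^n(l,l)$. Its product with the octet contains only $(l,l)$, $(j,j+3)$ and $(j+3,j)$, with multiplicities at most $4$, $2$ and $2$. It suffices to work with highest weight vectors.

For $(l,l)$, put $\chi=z\cdot\bar z$, $k=n-l$ and $\phi=z_1^l\bar z_3^l\chi^k$. The highest weight vectors are those of the following that are polynomials:

$$
e_1=(u\cdot\bar u)\phi,\quad e_2=(z\cdot\bar u)\frac{u_1}{z_1}\phi,\quad e_3=(u\cdot\bar z)\frac{\bar u_3}{\bar z_3}\phi,\quad e_4=\chi\frac{u_1\bar u_3}{z_1\bar z_3}\phi,\quad e_5=\frac{(z\cdot\bar u)(u\cdot\bar z)}{\chi}\phi .
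$$

The operator $S_1+1$ sets $u=z$ and then applies $u\cdot\partial_z$. Differentiation gives

$$
\begin{aligned}
S_1+1:\quad& e_1,e_2,e_5\mapsto e_1+le_2+ke_5,\qquad e_3,e_4\mapsto(k+1)e_3+le_4,\\
K_1:\quad& e_1\mapsto le_2+ke_5,\quad e_2\mapsto(n+2)e_2,\quad e_3\mapsto ke_5,\\
& e_4\mapsto(k+1)e_2,\quad e_5\mapsto(n+2)e_5 .
\end{aligned}\tag{B.3}
$$

The operators $S_2,K_2$ act in the same way with $e_2\leftrightarrow e_3$. The projection $P$ kills $e_1$, fixes $e_4$, and subtracts $e_1/3$ from $e_2,e_3,e_5$.

The gauge mode is proportional to $(S_1-S_2)e_1=l(e_2-e_3)$. The mode $T$ is proportional to $Pe_5$ at $l=0$, where $\mathcal L^2=3$ and $B=-6$.

On the remaining basis $P(e_2+e_3),\,e_4,\,Pe_5$ we have $J^2=l(l+2)$. Writing images as columns,

$$
\mathcal L^2=\begin{pmatrix}l(l+2)&0&-l\\-2l&l^2-1&0\\0&0&(l+1)(l+3)\end{pmatrix},
$$

$$
\mathcal M=\begin{pmatrix}2l(2k+3)&3(k+1)(l-1)&l(k-l)\\2l(l-k-3)&(l-1)(l-2k-3)&2l^2\\-2k(l+3)&0&-(l+3)(2k+l+3)\end{pmatrix}.
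$$

Hence

$$
\det(\mathcal L^2+\xi\mathcal M)=(l-1)\,l\,(l+2)(l+3)\Big[(l+1)^2-\xi^2\big(\nu^2-3l(l+2)\big)\Big]. \tag{B.4}
$$

For $l=1$ the vector $e_4$ is the translation mode. Deleting its row and column leaves the determinant $24\,[1-\xi^2n(n+3)]$. For $k=0$ and $k=-1$ the vectors that exist span invariant sub-blocks, namely the first two and the second alone.

For $(j,j+3)$, put $\psi=(z_1u_2-z_2u_1)\,z_1^j\bar z_3^{\,j+2}\chi^{n-j-2}$. The highest weight vectors are

$$
f_1=\chi\,\frac{\bar u_3}{\bar z_3}\,\psi,\qquad f_2=(z\cdot\bar u)\,\psi .
$$

On them $S_1=-1$, $K_2=0$ and $J^2=(j+2)(j+3)$. The operator $S_2+1$ sends both to $(j+2)f_1+(n-j-1)f_2$. Also $K_1f_1=(n-j-1)f_2$ and $K_1f_2=(n+2)f_2$. Therefore

$$
\mathcal L^2=\begin{pmatrix}(j+1)(j+3)&-(j+2)\\0&(j+2)(j+4)\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}-(nj+3j+3)&-(j+2)(n+3)\\-3(n-j-1)&(j+2)(n+3)\end{pmatrix},
$$

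$$
\det(\mathcal L^2+\xi\mathcal M)=(j+2)(j+3)\big[(j+1)(j+4)-\xi^2n(n+3)\big]. \tag{B.5}
$$

For $j=n-1$ only $f_1$ exists. The modes $(j+3,j)$ are the Hermitian conjugates of these.

Setting $\xi=2\gamma/\nu$, each determinant is a constant times $\prod(1+\gamma\theta)$. With $4n(n+3)=\nu^2-9$ this gives the table of section 4.

**The barrier.** Choose the gauge transform and translate of $\rho T$ nearest to $\Phi$. We may then write $\Phi=\rho(T+A)$ with $A$ physical. Put $a=\|A\|=d(\Phi)/\rho$ and $v^2=\langle A,\mathcal L^2A\rangle\ge3a^2$. If $\Delta$ denotes the change from $T$ to $T+A$, then exactly

$$
\frac{E(\Phi)-E(\rho T)}{\rho^4}=\Delta Y-(1-\gamma)\Delta M_3-\frac{3\gamma}{w}\Delta M_5+\frac{s\,(\Delta M_5)^2}{2w^2\|T\|^2}. \tag{B.6}
$$

Since $\theta_1\ge4/5$, the condition $\kappa>0$ implies $|\gamma|<5/4$. Replacing $s$ by $\min(s,9)$ does not increase (B.6) and does not change $\kappa$, so we may assume $s\le9$. Below, $a\le1$ and all constants are independent of $n$.

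The terms of degree three or more in $A$, in each of $Y$, $M_3$ and $M_5/w$, are $O(av^2)$. For $M_3$ this is immediate, and in $Y$ the matrices $T$ occur only through $[T,A]$. In $M_5$ such terms contain at most two $T$'s. Two adjacent $T$'s combine into one by antisymmetry, and $TAT=[T,A]T+ATT$. The remaining $T$ has operator norm at most $\sqrt{c_2}\le\sqrt3\,w$, which cancels the factor $1/w$.

By (B.2) and $|\theta|\le2$, we also have $\Delta M_5/w=\langle T,A\rangle+O(v^2)$. The last term of (B.6) is thus at least its quadratic part minus $O(av^2)$.

Altogether (B.6) is at least $\frac12\kappa v^2-Cav^2$, for an absolute constant $C\ge1$. For $a\le\kappa/4C$ this is at least $\frac14\kappa v^2\ge\frac34\kappa a^2$. This proves (4.4), with $c_0=1/4C$.
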